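\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{{\sf val}}
\newcommand{\Eq}{{\sf Eq}}
\newcommand{\Lin}{{\sf 3Lin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spa}{span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{A Short Proof of the Near Optimal\\ Alphabet-Soundness Tradeoff for PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minzer and Zheng proved that for every $\eps>0$ and every large enough $R$, it is NP-hard to tell whether a projection game with alphabet size $R$ has value close to $1$ or at most $1/R^{1-\eps}$. We give a short proof of this theorem, with the explicit soundness $(\log R)^{3\sqrt{\log R}}/R$. The only results we use without proof are H\aa stad's hardness of $\Lin$ and Raz's parallel repetition theorem. Global hypercontractivity, Grassmann expansion and the analysis of zoom-outs are replaced by a counting argument and the graph test for linearity.
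\end{abstract}

\section{Introduction}
The PCP theorem~\cite{FGLSS,AS,ALMSS} is the source of most known NP-hardness of approximation results. It is usually applied in a two-query form, and the strength of an application often depends on the parameters for which the following problem is hard.

\begin{definition}
A (projection) $2$-Prover-$1$-Round game $\Psi$ is given by a bipartite graph with a multiset of edges $E$, alphabets $\Sigma_L,\Sigma_R$ for its two sides, and a map $\phi_e\colon\Sigma_L\to\Sigma_R$ for each $e\in E$. Assignments $T_1,T_2$ to the two sides satisfy the edge $e=(u,v)$ if $\phi_e(T_1[u])=T_2[v]$.
\begin{enumerate}
\item The alphabet size of $\Psi$ is $|\Sigma_L|+|\Sigma_R|$.
\item The value $\val(\Psi)$ is the largest fraction of edges satisfied by a pair of assignments.
\end{enumerate}
\end{definition}

Equivalently, a verifier sends the endpoints of a random edge to two provers who cannot communicate, and checks their answers against $\phi_e$.

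Parallel repetition~\cite{Raz} shows that with alphabet size $R$ it is NP-hard to distinguish value $1$ from value $R^{-\gamma}$, for some small $\gamma>0$. Random labels achieve value at least $1/R$, so $\gamma$ cannot exceed $1$. With almost perfect completeness, Khot and Safra~\cite{KS} reached $\gamma=1/6-o(1)$ and Chan~\cite{Chan} reached $\gamma=1/2-o(1)$. The right exponent was obtained by Minzer and Zheng.

\begin{thm}[{\cite[Theorem 1.3]{MZ}}]\label{thm:MZ}
Let $\eps,\tau>0$ and let $R$ be large enough. For games $\Psi$ with alphabet size $R$, it is NP-hard to distinguish $\val(\Psi)\geq 1-\tau$ from $\val(\Psi)\leq 1/R^{1-\eps}$.
\end{thm}

Their proof builds on that of the $2$-to-$1$ Games Theorem~\cite{KMS,DKKMS,KMS2}. It uses the global hypercontractivity theorem of Evra, Kindler and Lifshitz~\cite{EKL}, followed by a long argument bounding the number of ``zoom-outs'' on which a table can look linear. Their extension to $k$-CSPs~\cite{MZ2} follows the same plan. The recently announced Unique Games Theorem~\cite{OAI} makes long code reductions available as well, but its proof relies on the Grassmann expansion theorem of~\cite{KMS2} (see the account in~\cite{Xie}).

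\subsection{Main Results}
We give an elementary proof of the following quantitative form of Theorem~\ref{thm:MZ}. Logarithms are in base $2$.

\begin{thm}\label{thm:main}
There is an absolute constant $R_0$ such that for every integer $R\geq R_0$ and every $\tau>0$, the following cases are NP-hard to distinguish for a $2$-Prover-$1$-Round game $\Psi$ with alphabet size $R$:
\begin{enumerate}
\item YES case: $\val(\Psi)\geq 1-\tau$.
\item NO case: $\val(\Psi)\leq (\log R)^{3\sqrt{\log R}}/R$.
\end{enumerate}
\end{thm}

Since $(\log R)^{3\sqrt{\log R}}=R^{o(1)}$, this implies Theorem~\ref{thm:MZ}, with $R$ independent of $\tau$. We do not reprove the application to Quadratic Programming in~\cite{MZ}. It needs an additional bound on the instance size, which our parameters do not give.

\subsection{Our Techniques}
The reduction is essentially that of~\cite{KMS,DKKMS,MZ}. The simplification is in its soundness analysis.

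\subsubsection{The Inner PCP}
One prover is asked for the values of an assignment on a space of affine functions spanned by $\ell$ random functions and the constants. The other is asked about a subspace of codimension $4\sqrt{\ell}$. Earlier analyses fix a constant number of dimensions of the query, and then look for a global linear function that agrees with the answers on entire subspaces. We fix \emph{almost all} of the query, and look only for a tiny Fourier correlation. There are two steps.

\paragraph{Heavy labels extend uniquely.}
Call a label of a subspace \emph{heavy} if the answer on the larger space restricts to it with probability somewhat above $2^{-\ell}$. When one dimension is added to the subspace, the answer usually stays heavy, at a slightly lower threshold. Moreover, the enlarged subspace has far fewer heavy labels than hyperplanes, so a random hyperplane usually separates a given heavy label from all the others. Thus a subspace and a heavy label of it let us predict the answer at a new vector $z$, by a function $h(z)$.

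Conditioning on a large subspace together with its label is an idea of Impagliazzo, Kabanets and Wigderson~\cite{IKW}, and it also appears in~\cite[Section 8]{MZ}. Here the event that a label is heavy may be very rare, and we handle this by choosing the dimension with a pigeonhole argument.

\paragraph{The predictor passes the graph test.}
The answers are linear, so with probability $2^{-O(\ell)}$ the predictor $h$ respects all pairwise sums of $s=3\sqrt{\ell}$ random vectors. This is the graph test of Samorodnitsky and Trevisan~\cite{ST}. A function with no noticeable Fourier coefficient passes it with probability only about $2^{-\binom{s}{2}}$, which is much smaller. Hence $h$ has a noticeable Fourier coefficient. These two steps are what replaces the heavy tools of~\cite{MZ}.

\subsubsection{The Outer PCP and the Composition}
The outer PCP is the smooth parallel repetition of~\cite{KS}, with its covering property, and with the advice introduced in~\cite{KMS}. It tolerates any constant amount of advice, so the provers may be handed the whole fixed subspace. They then decode $h$ by Fourier sampling, as in~\cite{Hastad}.

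For both provers to obtain the same $h$, a query must be named in a way that forgets the equations it does not use. We call this name its \emph{key}. Keys are a version of the folding and the cliques of~\cite{DKKMS,MZ}. To our knowledge, canonical names for queries and Fourier decoding with advice are also used in~\cite{OAI}, and we claim no novelty for either.

\section{Preliminaries}
\subsection{Hardness of 3LIN}
An instance of $\Lin$ is a list $\Eq$ of equations over $\Ff_2$, each saying that the sum of three distinct variables is a given bit. Its value $\val(\Eq)$ is the largest fraction of the equations that hold simultaneously.

\begin{thm}[H\aa stad~\cite{Hastad}]\label{thm:hastad}
For every $\xi\in(0,1/4)$, it is NP-hard to distinguish $\val(\Eq)\geq 1-\xi$ from $\val(\Eq)\leq 3/4$.
\end{thm}

In the \emph{Variable versus Equation game}, the first prover gets a random $e\in\Eq$ and returns one of its four solutions. The second prover gets a random variable $v$ of $e$ and returns a bit. They win if they agree on $v$. If $\val(\Eq)\leq 3/4$, this game has value at most $11/12$, so the parallel repetition theorem gives the following.

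\begin{thm}[Raz~\cite{Raz}]\label{thm:raz}
There is an absolute constant $\rho<1$ such that if $\val(\Eq)\leq 3/4$, then for every $t$ the provers win all of $t$ independent parallel copies of the Variable versus Equation game with probability at most $\rho^t$.
\end{thm}

\subsection{Affine Functions, Keys and Labels}
Fix $\Eq$ and an integer $k$. A \emph{question} is a tuple $V=(V_1,\ldots,V_k)$, each of whose entries is an equation, a variable occurring in $\Eq$, or a blank $*$. Entries are partially ordered by $*\preceq v\preceq e$ for $v$ a variable of $e$, and questions are ordered coordinatewise. The letter $U$ always denotes a question in $\Eq^k$.

Let $S(V_i)$ be the set of four solutions if $V_i$ is an equation, $\Ff_2$ if it is a variable, and a single point if it is blank. Let $S_V=\prod_i S(V_i)$; different coordinates are unrelated even if they mention the same variable. Let $\A_V$ be the vector space of affine functions $S_V\to\Ff_2$, and let $\one$ be the constant function $1$. Note that $\dim\A_U=2k+1$. For $V\preceq W$, the restriction $x\mapsto x|_V$ is an affine map from $S_W$ onto $S_V$, and through it we regard $\A_V$ as a subspace of $\A_W$.

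\paragraph{Keys.}
Write $D(W_i)$ for the space of affine functions on $S(W_i)$ modulo constants, so that
\[
\A_W/\spa(\one)=D(W_1)\oplus\cdots\oplus D(W_k).
\]
For an equation $e$, the space $D(e)$ is a plane whose three nonzero vectors are the variables of $e$. Hence the subspaces of $D(W_i)$ are exactly the spaces $D(V_i)$ with $V_i\preceq W_i$. It follows that for every subspace $Y\subseteq\A_W$ there is a least $V\preceq W$ with $Y\subseteq\A_V$: take $D(V_i)$ to be the projection of $Y$ to $D(W_i)$.

The \emph{key} of $Y$ is the pair $[Y]=(V,Y)$, where $Y$ is now viewed inside $\A_V$. By minimality,
\begin{equation}\label{eq:key}
\text{if $W'\preceq W$ and $Y\subseteq \A_{W'}$, then $Y$ has the same key in $\A_{W'}$ as in $\A_W$.}
\end{equation}
In particular, the key of a subspace $Y'\subseteq Y$ is determined by $[Y]$ and the position of $Y'$ inside it.

\paragraph{Labels.}
A \emph{$j$-space} is a subspace $Y\subseteq \A_V$ of dimension $j+1$ that contains $\one$. A \emph{label} of $Y$, or equivalently of $[Y]$, is a linear map $y\colon Y\to\Ff_2$ with $y(\one)=1$. A $j$-space has $2^j$ labels. Evaluation at a point of $S_V$ is a label, and a count shows that all labels of $\A_V$ itself are of this form.

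\subsection{The Graph Test}
A function $h\colon\A_V\to[-1,1]$ is \emph{odd} if $h(z+\one)=-h(z)$ for all $z$. The Fourier transform of an odd function is supported on the labels of $\A_V$, that is, on $S_V$. We write
\[
\widehat h(x)=\E_{z\in\A_V}\left[h(z)(-1)^{z(x)}\right]\quad (x\in S_V),
\qquad \|\widehat h\|_\infty=\max_{x\in S_V}|\widehat h(x)|.
\]
By Parseval, $\sum_x\widehat h(x)^2\leq 1$. For $z_1,\ldots,z_s\in\A_V$ define
\[
\Pi(h;z_1,\ldots,z_s)=\prod_{1\leq i<i'\leq s}\frac{1+h(z_i)h(z_{i'})h(z_i+z_{i'})}{2}\in[0,1].
\]
The next lemma is due to Samorodnitsky and Trevisan~\cite{ST}, and the proof is that of H\aa stad and Wigderson~\cite{HW}.

\begin{lemma}\label{lem:graph}
For odd $h\colon\A_V\to[-1,1]$ and independent uniform $z_1,\ldots,z_s\in\A_V$,
\[
\E\left[\Pi(h;z_1,\ldots,z_s)\right]\leq 2^{-\binom{s}{2}}+\|\widehat h\|_\infty .
\]
\end{lemma}
\begin{proof}
Expanding the product writes $\Pi$ as an average of $2^{\binom s2}$ terms, one for each set of pairs. The empty set gives the term $1$. Consider a set that contains some pair, say $\{1,2\}$, and fix $z_3,\ldots,z_s$. No other pair involves both $z_1$ and $z_2$, so the term has the form $g_1(z_1)g_2(z_2)h(z_1+z_2)$ with $|g_1|,|g_2|\leq1$. Its expectation is $\sum_x\widehat{g_1}(x)\widehat{g_2}(x)\widehat h(x)$, which is at most $\|\widehat h\|_\infty$ by Cauchy--Schwarz and Parseval.
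\end{proof}

\section{The Outer PCP}
The game in this section appears only in the analysis. Its purpose is to prove Lemma~\ref{lem:outer}.

\subsection{The Smooth Game with Advice}
Let $\beta=k^{-2/3}$ and $r\in\mathbb{N}$. The game $G_{k,r}$ is played as follows.
\begin{enumerate}
\item The verifier picks $U=(e_1,\ldots,e_k)\in\Eq^k$ uniformly, and a uniform variable $v_i$ of each $e_i$.
\item Independently for each $i$, it sets $V_i=v_i$ with probability $\beta$, and $V_i=e_i$ otherwise.
\item It picks uniform advice $a=(a_1,\ldots,a_r)\in\A_V^r$. The first prover gets $U$ and $a$, viewed in $\A_U^r$. The second prover gets $V$ and $a$.
\item The provers answer $x\in S_U$ and $x'\in S_V$, and win if $x|_V=x'$.
\end{enumerate}

\begin{lemma}\label{lem:game}
If $\val(\Eq)\leq 3/4$, then $\val(G_{k,r})\leq \left(1-(1-\rho)\beta2^{-r}\right)^k$. For fixed $r$, this tends to $0$ as $k\to\infty$.
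\end{lemma}
\begin{proof}
Generate the advice as $a_t=c_t+\sum_i a_{t,i}$, where $c_t$ is a uniform constant and $a_{t,i}$ is a uniform linear form in the variables of $V_i$, all independent. Let $I$ be the set of $i$ for which $V_i=v_i$ and $a_{1,i}=\cdots=a_{r,i}=0$. Each $i$ lies in $I$ independently with probability $\beta 2^{-r}$, and $I$ is independent of the pairs $(e_i,v_i)$.

Condition on $I$, on the constants $c_t$, and on all choices made in coordinates outside $I$. The first prover's input is now a function of $(e_i)_{i\in I}$, and the second prover's input is a function of $(v_i)_{i\in I}$. To win, they must win $|I|$ independent copies of the Variable versus Equation game. By Theorem~\ref{thm:raz} the value is at most $\E[\rho^{|I|}]$, which is the stated bound. It tends to $0$ because $\beta k\to\infty$.
\end{proof}

\subsection{The Covering Property}
\begin{lemma}\label{lem:cover}
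Fix $U$, sample $V$ as in $G_{k,r}$, and sample a uniform tuple from $\A_V^{t}$. The $L^1$ distance between the distribution of this tuple and the uniform distribution on $\A_U^t$ is at most $\sqrt{(1+2^t\beta^2)^k-1}$. For fixed $t$, this tends to $0$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Both distributions are invariant under adding constants, so we compare them on $\prod_i D(e_i)^t$. There the first has density $P=\prod_i(1+\beta(\varphi_i-1))$ with respect to the second, where $\varphi_i$ is the density of a uniform $t$-tuple from a random line of $D(e_i)$. Since $0\leq\varphi_i\leq 2^t$ and $\E[\varphi_i]=1$, the variance of $\varphi_i$ is at most $2^t$. Therefore
\[
\left(\E|P-1|\right)^2\leq \E[P^2]-1\leq (1+2^t\beta^2)^k-1 .
\]
This tends to $0$ because $\beta^2k\to0$.
\end{proof}

\subsection{Compatible Families Have No Large Fourier Coefficients}
\begin{definition}
A \emph{compatible family with $r$ advice vectors} assigns an odd function $h_{V,a}\colon\A_V\to[-1,1]$ to every question $V$ and every $a\in\A_V^r$, in such a way that $h_{V,a}$ is the restriction of $h_{W,a}$ whenever $V\preceq W$.
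\end{definition}

\begin{lemma}\label{lem:outer}
Let $r\in\mathbb{N}$ and $\eta>0$, and let $k$ be large enough in terms of $r$ and $\eta$. If $\val(\Eq)\leq3/4$, then every compatible family with $r$ advice vectors satisfies
\[
\E_{U\in\Eq^k,\ a\in\A_U^r}\left[\|\widehat{h_{U,a}}\|_\infty\right]\leq\eta .
\]
\end{lemma}
\begin{proof}
Denote the left-hand side by $\mu$. Let $x=x(U,a)\in S_U$ index a Fourier coefficient of $h_{U,a}$ of largest absolute value, and let $b=b(U,a)\in\{-1,1\}$ be its sign. Then
\[
\mu=\E_{U}\ \E_{(a,z)\in\A_U^{r+1}}\left[b\cdot h_{U,a}(z)(-1)^{z(x)}\right].
\]
Now draw $(a,z)$ from $\A_V^{r+1}$ instead, with $V$ as in $G_{k,r}$. The expectation changes by at most the bound $\Delta$ of Lemma~\ref{lem:cover} for $t=r+1$. For such $(a,z)$ we have $h_{U,a}(z)=h_{V,a}(z)$ and $z(x)=z(x|_V)$, so
\[
\mu-\Delta\leq \E_{U,V,\,a\in\A_V^r}\left[b\cdot\widehat{h_{V,a}}(x|_V)\right]
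\leq \left(\E_{U,V,\,a\in\A_V^r}\left[\widehat{h_{V,a}}(x|_V)^2\right]\right)^{1/2}.
\]
In $G_{k,r}$, let the first prover answer $x(U,a)$. Let the second prover answer each $x'\in S_V$ with probability at least $\widehat{h_{V,a}}(x')^2$, which Parseval allows. The last expectation is a lower bound on their success probability. Hence $\mu\leq\Delta+\sqrt{\val(G_{k,r})}$, and Lemmas~\ref{lem:game} and~\ref{lem:cover} finish the proof.
\end{proof}

\section{The Composed PCP Construction}\label{sec:construction}
\paragraph{The parameters.}
Let $n\geq64$ be an integer, and put
\[
\ell=n^2,\qquad \ell'=\ell-4n,\qquad \theta=n^{4n}2^{-\ell}.
\]
Fix $k\geq\ell$ so large that Lemma~\ref{lem:outer} holds with $\eta=2^{-3\ell}$ for every $r\leq\ell$. Note that $k$ depends only on $n$.

\paragraph{The vertices and the alphabets.}
The left vertices of the game $\Psi$ are the keys of $\ell$-spaces, and the right vertices are the keys of $\ell'$-spaces. At each vertex we identify the alphabet with the set of labels of the key. Thus $|\Sigma_L|=2^\ell$ and $|\Sigma_R|=2^{\ell'}$.

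\paragraph{The edges and the constraints.}
There is one edge for each outcome of the following test of assignments $T_1,T_2$.
\begin{enumerate}
\item Choose $U\in\Eq^k$ uniformly.
\item Choose $f_1,\ldots,f_\ell\in\A_U$ uniformly, conditioned on $\one,f_1,\ldots,f_\ell$ being linearly independent. For $j\leq \ell$ let $Y_j=\spa(\one,f_1,\ldots,f_j)$.
\item Accept if the label that $T_1$ gives to $[Y_\ell]$, restricted to $Y_{\ell'}$, is the label that $T_2$ gives to $[Y_{\ell'}]$.
\end{enumerate}
All outcomes are equally likely, and the constraints are projections. There are at most $|\Eq|^k2^{(2k+1)\ell}$ edges, and for fixed $n$ the game can be constructed in polynomial time. The event we condition on in step 2 has probability at least $1-2^{\ell-2k}\geq1/2$.

\section{Tools for Soundness Analysis}\label{sec:tools}
Fix assignments $T_1,T_2$. All probabilities in this section are over the test of Section~\ref{sec:construction}. Let $y_\ell$ be the label that $T_1$ gives to $[Y_\ell]$, and let $y_j$ be its restriction to $Y_j$.

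\subsection{Heavy Labels}
For $\ell'\leq j\leq\ell$, a $j$-space $Y$ and a label $y$ of $Y$, define
\[
p(Y,y)=\Pr\big[\,y_j=y \;\big|\; [Y_j]=[Y]\,\big],
\qquad \theta_j=\theta\cdot n^{-3(j-\ell')}.
\]
Every key of a $j$-space occurs as $[Y_j]$ with positive probability, so this is well defined. Call $y$ \emph{heavy} if $p(Y,y)\geq\theta_j$. Heaviness depends on $Y$ only through its key, and $Y$ has at most $1/\theta_j$ heavy labels. Let $H_j$ be the event that $y_j$ is a heavy label of $Y_j$, and let $u_j=\Pr[H_j]$.

We first find a dimension at which $u_j$ is not too small and does not jump.

\begin{lemma}\label{lem:dimension}
If $T_1,T_2$ pass the test with probability more than $2\theta$, then there is $j$ with $\ell'\leq j<\ell'+n$ such that $u_j\geq2^{-\ell}$ and $u_{j+1}\leq 2^nu_j$.
\end{lemma}
\begin{proof}
Condition on $[Y_{\ell'}]$. If the label that $T_2$ gives it is not heavy, the test passes with probability less than $\theta$. If that label is heavy, passing implies $H_{\ell'}$. Hence $u_{\ell'}>\theta>2^{-\ell}$.

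If $u_{j+1}>2^nu_j$ held for all $\ell'\leq j<\ell'+n$, we would get $u_{\ell'+n}>2^{n^2}2^{-\ell}=1$. So there is a first $j$ in this range with $u_{j+1}\leq2^nu_j$, and it satisfies $u_j\geq u_{\ell'}$.
\end{proof}

\subsection{Predicting the Answer at a New Vector}
Fix $j$ with $\ell'\leq j<\ell$. For $\sigma\in\Ff_2^j$, a question $V$, $a\in\A_V^j$ and $z\in\A_V$, define $h^\sigma_{V,a}(z)$ as follows. If $\one,a_1,\ldots,a_j,z$ are linearly dependent, it is $0$. Otherwise they span a $(j+1)$-space $Y$, and
\[
h^\sigma_{V,a}(z)=\sum_{\substack{y\text{ a heavy label of }Y\\ (y(a_1),\ldots,y(a_j))=\sigma}}(-1)^{y(z)}.
\]
Exactly two labels of $Y$ take the values $\sigma$ on $a$, and they differ at $z$. Thus $h^\sigma_{V,a}(z)\in\{-1,0,1\}$, and it equals $(-1)^{y(z)}$ when $y$ is the only heavy one of the two.

Replacing $z$ by $z+\one$ preserves $Y$ and flips each sign, so $h^\sigma_{V,a}$ is odd. Heaviness depends only on the key, so by~\eqref{eq:key}, $h^\sigma$ is a compatible family with $j$ advice vectors for each $\sigma$.

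The next lemma is the core of the proof. In it, and in Section~\ref{sec:soundness}, we write
\[
a=(f_1,\ldots,f_j),\qquad \sigma^\star=(y_\ell(f_1),\ldots,y_\ell(f_j)).
\]

\begin{lemma}\label{lem:predict}
Let $z$ be a linear combination of $f_{j+1},\ldots,f_\ell$ with fixed coefficients, not all zero. Then
\[
\Pr\left[H_j\ \text{ and }\ h^{\sigma^\star}_{U,a}(z)\neq(-1)^{y_\ell(z)}\right]\leq\frac{2u_j}{n^3}+\frac{u_{j+1}}{2^j\,\theta_{j+1}}.
\]
\end{lemma}
\begin{proof}
A fixed invertible linear change of $f_{j+1},\ldots,f_\ell$ preserves the distribution of the test. It does not affect $U$, $a$ or $Y_\ell$, and hence does not affect $y_\ell$, $\sigma^\star$ or $H_j$. We may therefore assume that $z=f_{j+1}$.

Let $y'$ be the label of $Y_{j+1}$ that extends $y_j$ and differs from $y_{j+1}$. The prediction is correct whenever $y_{j+1}$ is heavy and $y'$ is not. So it suffices to show that
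\begin{align}
\Pr[H_j\text{ and not }H_{j+1}]&\leq 2u_j/n^3,\label{eq:stay}\\
\Pr[H_{j+1}\text{ and $y'$ is heavy}]&\leq u_{j+1}/(2^j\theta_{j+1}).\label{eq:unique}
\end{align}
Both bounds use the following symmetry of the test:
\begin{equation}\label{eq:symmetry}
\text{given $U$, $Y_\ell$ and $Y_{j+1}$, the space $Y_j$ is uniform among the $j$-spaces inside $Y_{j+1}$.}
\end{equation}
Note that $U$, $Y_\ell$ and $Y_{j+1}$ determine $y_{j+1}$ and the event $H_{j+1}$.

\paragraph{Proof of~\eqref{eq:stay}.}
Let $N$ be the number of heavy labels of $Y_j$. By the definition of heaviness,
\[
u_j=\E\Big[\sum_{y\text{ heavy}}p(Y_j,y)\Big]\geq\theta_j\E[N].
\]
Condition on $[Y_{j+1}]$ and on the position of $Y_j$ inside it. This determines $[Y_j]$, and hence the heavy labels of $Y_j$. By~\eqref{eq:symmetry}, given $[Y_{j+1}]$ the position of $Y_j$ is independent of $y_{j+1}$, so $y_{j+1}$ still has the distribution $p(Y_{j+1},\cdot)$.

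For $H_j$ to hold and $H_{j+1}$ to fail, $y_{j+1}$ must be one of the $2N$ extensions of heavy labels of $Y_j$, and it must have probability less than $\theta_{j+1}$. Removing the conditioning, this happens with probability at most
\[
2\theta_{j+1}\E[N]\leq 2u_j\,\theta_{j+1}/\theta_j=2u_j/n^3.
\]

\paragraph{Proof of~\eqref{eq:unique}.}
Fix $U$, $Y_\ell$ and $Y_{j+1}$ for which $H_{j+1}$ holds. The map $y\mapsto\ker(y-y_{j+1})$ is a bijection from the labels $y\neq y_{j+1}$ of $Y_{j+1}$ to the $j$-spaces inside $Y_{j+1}$, and it sends $y'$ to $Y_j$. By~\eqref{eq:symmetry}, $y'$ is therefore uniform among $2^{j+1}-1\geq2^j$ labels. At most $1/\theta_{j+1}$ of these are heavy, which gives~\eqref{eq:unique}.
\end{proof}

\section{Analysis of the PCP}
\subsection{Completeness}
\begin{lemma}\label{lem:complete}
If $\val(\Eq)\geq1-\xi$, then $\val(\Psi)\geq1-k\xi$.
\end{lemma}
\begin{proof}
Take an assignment that satisfies at least a $1-\xi$ fraction of $\Eq$, and consider a vertex $(V,Y)$. If the assignment satisfies all equations among the entries of $V$, it defines a point of $S_V$, and we label the vertex by evaluation at that point. Other vertices are labeled arbitrarily. The test accepts whenever all $k$ equations of $U$ are satisfied, which has probability at least $1-k\xi$.
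\end{proof}

\subsection{Soundness}\label{sec:soundness}
\begin{lemma}\label{lem:sound}
If $\val(\Eq)\leq3/4$, then $\val(\Psi)\leq2\theta$.
\end{lemma}
\begin{proof}
Suppose that $T_1,T_2$ pass with probability more than $2\theta$. Take $j$ from Lemma~\ref{lem:dimension}, and let $h^\sigma$ be the families defined in Section~\ref{sec:tools} for this $j$. As $\ell'\leq j<\ell'+n$, we have $2^j\theta_{j+1}\geq 2^{\ell-4n}\,\theta\, n^{-3n}=n^n2^{-4n}$. Since $n\geq64$, it follows that
\[
\frac{u_{j+1}}{2^j\theta_{j+1}}\leq\left(\frac{32}{n}\right)^nu_j\leq2^{-n}u_j\leq\frac{u_j}{n^3}.
\]
So the bound in Lemma~\ref{lem:predict} is at most $3u_j/n^3$.

Let $s=3n$, so that $j+s\leq\ell$, and put $z_i=f_{j+i}$ for $1\leq i\leq s$. Apply Lemma~\ref{lem:predict} to the vectors $z_i$ and $z_i+z_{i'}$ for $i<i'$. There are at most $9n^2$ of them. By a union bound, with probability at least
\[
u_j-9n^2\cdot\frac{3u_j}{n^3}\geq\frac{u_j}{2}\geq2^{-\ell-1},
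\]
the function $h^{\sigma^\star}_{U,a}$ agrees with $(-1)^{y_\ell}$ on all of them. In that case $\Pi(h^{\sigma^\star}_{U,a};z_1,\ldots,z_s)=1$, because $y_\ell$ is linear. As $\Pi$ is nonnegative, we conclude that
\begin{equation}\label{eq:lower}
\sum_{\sigma\in\Ff_2^j}\E\left[\Pi(h^\sigma_{U,a};z_1,\ldots,z_s)\right]\geq2^{-\ell-1}.
\end{equation}

We now bound each summand from above. The test conditions $f_1,\ldots,f_\ell$ on an event of probability at least $1/2$. Hence each summand is at most twice what it would be if all the $f_i$ were independent and uniform in $\A_U$. For that distribution, Lemmas~\ref{lem:graph} and~\ref{lem:outer} give the bound
\[
2^{-\binom{3n}{2}}+\E_{U,a}\left[\|\widehat{h^\sigma_{U,a}}\|_\infty\right]\leq2^{-3\ell}+2^{-3\ell}.
\]
The sum in~\eqref{eq:lower} is thus at most $2^\ell\cdot4\cdot2^{-3\ell}<2^{-\ell-1}$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}
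\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R\geq R_0=2^{64^2+1}$, and let $n\geq 64$ be the largest integer with $2^{n^2+1}\leq R$. Then $R<2^{n^2+2n+2}$ and $n\leq\sqrt{\log R}$. Take $k$ as in Section~\ref{sec:construction}, and apply the construction to the instances of Theorem~\ref{thm:hastad} with $\xi=\min(\tau/k,1/8)$.

The alphabet size of $\Psi$ is $2^\ell+2^{\ell'}\leq R$. We make it exactly $R$ by adding to $\Sigma_R$ symbols outside the image of every constraint, which does not change the value.

In the YES case, $\val(\Psi)\geq1-\tau$ by Lemma~\ref{lem:complete}. In the NO case, Lemma~\ref{lem:sound} gives
\begin{equation}\label{eq:final}
\val(\Psi)\leq\frac{2n^{4n}}{2^{n^2}}\leq\frac{2^{2n+3}n^{4n}}{R}\leq\frac{n^{5n}}{R}<\frac{(\log R)^{3\sqrt{\log R}}}{R}.\qedhere
\end{equation}
\end{proof}

\begin{remark}
Our instances have parallel edges, just as those of~\cite{MZ} have weights. A standard step removes them. Number the edges $1,\ldots,M$, take a prime $q>M$, and make a copy of each vertex for each $\alpha\in\Ff_q^4$. Replace edge number $i$, say $(u,v)$, by the $q^7-q^3$ edges $((u,\alpha),(v,\alpha'))$ with $\langle\alpha,\alpha'\rangle=i$, all carrying the same constraint. The new graph is simple, and the value does not decrease.

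Conversely, the usual character sum estimate shows that at most $|B||B'|/q+q^2\sqrt{|B||B'|}$ pairs in $B\times B'\subseteq\Ff_q^4\times\Ff_q^4$ have inner product $i$. For each right label, apply this to the copies of $u$ whose label projects to it and the copies of $v$ that carry it, and sum using Cauchy--Schwarz. This shows that giving each original vertex the label of a random copy loses only $O(1/q)$ in expectation. For large $q$, the strict inequality in~\eqref{eq:final} absorbs the loss.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.

\bibitem{AS} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM}, 45(1), 1998.

\bibitem{Chan} S.~O.~Chan. Approximation resistance from pairwise-independent subgroups. \emph{J. ACM}, 63(3), 2016.

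\bibitem{DKKMS} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer and M.~Safra. Towards a proof of the 2-to-1 games conjecture? In \emph{STOC}, 2018.

\bibitem{EKL} S.~Evra, G.~Kindler and N.~Lifshitz. Polynomial Bogolyubov for special linear groups via tensor rank. arXiv:2404.00641, 2024.

\bibitem{FGLSS} U.~Feige, S.~Goldwasser, L.~Lov\'asz, S.~Safra and M.~Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM}, 43(2), 1996.

\bibitem{Hastad} J.~H\aa stad. Some optimal inapproximability results. \emph{J. ACM}, 48(4), 2001.

\bibitem{HW} J.~H\aa stad and A.~Wigderson. Simple analysis of graph tests for linearity and PCP. \emph{Random Structures \& Algorithms}, 22(2), 2003.

\bibitem{IKW} R.~Impagliazzo, V.~Kabanets and A.~Wigderson. New direct-product testers and 2-query PCPs. \emph{SIAM J. Comput.}, 41(6), 2012.

\bibitem{KMS} S.~Khot, D.~Minzer and M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. In \emph{STOC}, 2017.

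\bibitem{KMS2} S.~Khot, D.~Minzer and M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. In \emph{FOCS}, 2018.

\bibitem{KS} S.~Khot and M.~Safra. A two-prover one-round game with strong soundness. \emph{Theory of Computing}, 9, 2013.

\bibitem{MZ} D.~Minzer and K.~Z.~Zheng. Near optimal alphabet-soundness tradeoff PCPs. arXiv:2404.07441, 2024.

\bibitem{MZ2} D.~Minzer and K.~Z.~Zheng. Near optimal hardness of approximating $k$-CSP. arXiv:2510.23991, 2025.

\bibitem{OAI} OpenAI. The Unique Games Theorem. Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem{ST} A.~Samorodnitsky and L.~Trevisan. A PCP characterization of NP with optimal amortized query complexity. In \emph{STOC}, 2000.

\bibitem{Xie} Y.~Xie. What the machine invented: mining new mathematical instruments from OpenAI's October 2026 release of AI-generated mathematics. arXiv:2610.17090, 2026.

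\end{thebibliography}
\end{document}
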